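\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,cite,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\one}{\mathds{1}}
\renewcommand{\phi}{\varphi}
\newcommand{\Sop}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Finite-horizon prediction with expert advice\\ up to a vanishing additive error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calder and Drenska recently solved the finite-horizon partial differential equation (PDE) for prediction with five experts. Their formula determines the minimax regret of the $M$-round game up to an error $o(\sqrt M)$. We show that the error is $O(M^{-1/2}\log M)$, uniformly in the initial regrets, and that the rank strategy $(1,0,1,0,0)$ and an explicit player strategy are optimal in the discrete game to the same accuracy. We also prove that the solution has a Lipschitz Hessian, which they left open, and that it is not $C^3$. For an arbitrary number of experts we prove that the value of the game and the solution of the PDE differ by $O(M^{-1/2}\log^2M)$. The power $M^{-1/2}$ is optimal.
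\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A player follows one of $n$ experts in each of $M$ rounds, while an adversary chooses which experts gain a point. Both may randomize. The player pays the final regret, the amount by which the best expert's score exceeds the player's own. Let $V^M(x)$ be the value of this game when the regrets with respect to the experts start at $x\in\R^n$. Cover~\cite{Cover} solved the case $n=2$, and \cite{CBL} surveys the general bounds. Drenska and Kohn~\cite{DK} proved that $V^M(\sqrt M\,x)/\sqrt M$ converges locally uniformly to $U(1,x)$, where $U$ is the viscosity solution of
\begin{equation}\label{eq:pde}
 U_\tau=\tfrac12\max_{\v\in\{0,1\}^n}\v^T\nabla^2U\,\v,\qquad U(0,x)=\phi(x):=\max_ix_i .
\end{equation}
By parabolic scaling, this means that $V^M(x)=U(M,x)+o(\sqrt M)$ for $|x|=O(\sqrt M)$.

The equation has been solved for $n\leq5$. Bayraktar, Ekren and Zhang~\cite{BEZ} treated four experts. For five, the geometric-stopping problem was solved in \cite{CDgeom} and independently in \cite{BEK}. Calder and Drenska~\cite{CD} then found $U$ explicitly, proved that it is $C^2$ in space, and showed that the rank direction $(1,0,1,0,0)$ attains the maximum in \eqref{eq:pde} everywhere. They later showed that no rank direction does so for $n\geq6$~\cite{CDmore}. Much less is known about the distance from $U$ to the game. For three experts, Abbasi-Yadkori, Bartlett and Gabillon~\cite{ABG} obtained an error $O(\log^2M)$, which Kobzar, Kohn and Wang~\cite{KKW} reduced to $O(\log M)$. For $n\geq4$ we know of no published estimate for this game beyond $o(\sqrt M)$. The general error bounds for monotone approximations of degenerate Bellman equations~\cite{Krylov,BJ} are fractional powers of the mesh size $M^{-1/2}$, and in the present normalization such bounds grow like a power of $M$.

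We prove that the error tends to zero. For five experts, Theorem~\ref{thm:five} gives
\[
 V^M(0)=\frac{45\pi^{3/2}}{256\sqrt2}\sqrt M+O\Bigl(\frac{\log M}{\sqrt M}\Bigr),
\]
with the same accuracy at every state and with explicit strategies for both sides. It also answers the question on the Lipschitz continuity of the Hessian raised after \cite[Theorem~4.3]{CD}. Theorem~\ref{thm:all} gives the error $O(M^{-1/2}\log^2M)$ for every $n$, although $U$ is not known to be $C^2$ when $n\geq6$.

Using a solution of the PDE as a potential for the discrete game is the method of Rokhlin~\cite{Rokhlin} and of \cite{KKW}. With a Lipschitz Hessian, the Taylor expansion of \cite{KKW} loses $O(1/\tau)$ per round and $O(\log M)$ in total. We replace it by an exact inequality for the heat equation on the segment joining two lattice states. The remaining error involves only time derivatives, and it is controlled by the convexity of $U$ in $\sqrt\tau$. For the lower bound we smooth the discrete value into a supersolution, as in Krylov's method~\cite{Krylov97}. Our smoothing kernel is built from the Skorokhod embedding of the simple random walk, and this removes the consistency error at the price of making the number of rounds random. Convexity in $\sqrt\tau$ then restores a fixed horizon.

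\section{Main results}\label{sec:main}

We write $D_\v^2f=\v^T\nabla^2f\,\v$ and $U(\tau)=U(\tau,\cdot)$, and we put $c_n=U(1,0)$. The dynamic programming principle of \cite{DK} reads $V^M=\Sop^M\phi$, where
\[
 \Sop f(x)=\min_p\max_{\v\in\{0,1\}^n}\bigl\{f(x+\v)-p\cdot\v\bigr\}
\]
and $p$ ranges over probability vectors. The lead $g(x)$ is the difference between the two largest coordinates of $x$.

Two strategies appear in the results. Define
\begin{equation}\label{eq:clock}
 \tau_0=5,\qquad \tau_{j+1}=\tau_j+1+1/\tau_j .
\end{equation}
In a round that is followed by $j$ more, the \emph{gradient player} draws an expert from the probability vector $\nabla U(\tau_j,x)$, where $x$ is the current state. For $n=5$, let $\v(x)$ be the indicator vector of the experts ranked first and third, with ties broken by index. The \emph{rank adversary} plays $\v(x)$ or $\one-\v(x)$, each with probability $\frac12$.

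For five experts $U$ is the explicit function of \cite[Theorem~2.1]{CD}. Its formula depends on the region of the sector $x_1\geq\cdots\geq x_5$ in which $x$ lies. With $y_i=x_i-x_{i+1}$, Regions I, II and III are the closed convex cones on which $y_1\leq y_3$, $y_3\leq y_1\leq y_3+2y_4$ and $y_1\geq y_3+2y_4$, respectively.

\begin{theorem}\label{thm:five}
Let $n=5$. There are absolute constants $C,c>0$ such that the following hold.
\begin{enumerate}
\item[(i)] On each region $U$ is $C^\infty$ up to the boundary for $\tau>0$, and for all $j$ and $\alpha$,
\begin{equation}\label{eq:smooth}
 \bigl|\partial_\tau^j\partial_x^\alpha(U-x_1)\bigr|
 \leq C_{j,\alpha}\,\tau^{(1-|\alpha|)/2-j}\,e^{-cg(x)/\sqrt\tau}.
\end{equation}
The Hessian of $U(\tau)$ is Lipschitz on $\R^5$ with constant $C/\tau$, and $U(\tau)\notin C^3(\R^5)$.
\item[(ii)] Let $M\geq2$ and start the game at $x\in\Z^5$. The expected regret of the gradient player is at most $U(M,x)+CM^{-1/2}\log M$ against every adversary. The expected regret of every player is at least $U(M,x)-CM^{-1/2}\log M$ against the rank adversary.
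\item[(iii)] For all $M\geq2$ and $x\in\R^5$,
\[
 |V^M(x)-U(M,x)|\leq C\,\frac{\log M}{\sqrt M}.
\]
\end{enumerate}
\end{theorem}

The asymptotic formula in the introduction is (iii) at $x=0$, with the value of $c_5$ from \cite{CD}. By (ii), each of the two strategies is within $O(M^{-1/2}\log M)$ of minimax optimal. Exact optimality fails: for $M=1$ and $x=0$ the rank adversary earns $\frac12$ and the value is $\frac45$. Sending the last experts to $-\infty$ gives (ii) and (iii) for $n\leq4$ as well, the rank adversary becoming the COMB strategy of \cite{GPS}.

The second theorem needs no formula for $U$.

\begin{theorem}\label{thm:all}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] For all $M\geq0$ and $x\in\Z^n$, the gradient player guarantees
\[
 V^M(x)\leq U\bigl(M+5+\log(1+M/4),\,x\bigr).
\]
\item[(ii)] There is $C_n$ such that, for all sufficiently large $M$ and all $x\in\Z^n$,
\[
 V^M(x)\geq U\bigl(M-C_n\log^2M,\,x\bigr)-M^{-2}.
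\]
\item[(iii)] As $M\to\infty$,
\[
 \frac{1+o(1)}{4\sqrt{2\pi M}}\leq\sup_{x\in\R^n}|V^M(x)-U(M,x)|\leq C_n\frac{\log^2M}{\sqrt M}.
\]
\end{enumerate}
\end{theorem}

The constants in (i) do not depend on $n$. By (iii), the rates in both theorems are optimal up to the logarithmic factors. We have not been able to remove these factors, and we do not know whether they are necessary. Theorem~\ref{thm:all} uses no computer-assisted result. Theorem~\ref{thm:five} uses the main theorem of \cite{CD}, whose proof is computer assisted, and requires no further computation.

Section~\ref{sec:bounds} derives the upper and lower bounds for general $n$. Section~\ref{sec:five} proves the regularity for five experts, analyzes the rank adversary, and completes the proofs of both theorems.

\section{Derivation of the regret bounds}\label{sec:bounds}

In this section $n\geq2$ is arbitrary. We first record how $U$ depends on time, and then construct the player's potential. The lower bound is proved in two steps, first for a random number of rounds and then for a fixed one. The constants $C,c>0$ depend only on $n$ and may change from line to line. We write $B$ for a standard Brownian motion and put
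\[
 \psi(\tau,y)=\E(B_\tau-y)_+ .
\]

\subsection{Convexity in the square root of time}

Let $\F$ be the class of convex functions on $\R^n$ that are nondecreasing in each coordinate and satisfy $f(x+a\one)=f(x)+a$. By the minimax theorem,
\[
 \Sop f(x)=\max_\pi\Bigl\{\E_\pi f(x+\v)-\max_i\E_\pi v_i\Bigr\},
\]
where $\pi$ ranges over the laws on $\{0,1\}^n$. Hence $\Sop$ maps $\F$ into itself, is monotone and convex in $f$, and commutes with the addition of constants. The values of $\Sop f$ on $\Z^n$ depend only on those of $f$ on $\Z^n$. Taking $\pi$ uniform on $\{\v,\one-\v\}$ gives, for $f\in\F$,
\begin{equation}\label{eq:A}
 f\leq A_\v f\leq\Sop f\leq f+1,\qquad A_\v f(x):=\tfrac12\bigl[f(x+\v)+f(x-\v)\bigr].
\end{equation}

From \cite{DK} we use two facts. First, $N^{-1/2}V^{\lfloor N\tau\rfloor}(\sqrt N\,x)\to U(\tau,x)$ locally uniformly. It follows that $U(\tau)\in\F$ and $U(\sigma^2,x)=\sigma U(1,x/\sigma)$. Second, \eqref{eq:pde} has a comparison principle among functions of at most linear growth. A continuous $W$ with $W_\tau\geq\frac12D_\v^2W$ in distributions for every $\v$ is a viscosity supersolution, by mollification. If it has at most linear growth and $W(0,\cdot)\geq U(r)$, then $W(\tau,\cdot)\geq U(r+\tau)$.

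Write $\osc z=\max_iz_i-\min_iz_i$, and let $U^{(n')}$ be the solution for $n'$ experts, with $U^{(1)}(\tau,x)=x$. The $C^{1,1}$ bound and part (d) below are finite-horizon analogues of estimates in \cite[Section~3]{CDmore}.

\begin{lemma}\label{lem:basic}
The function $U$ is $C^1$ for $\tau>0$, $U(\tau)\in C^{1,1}(\R^n)$, and $\nabla U$ is a probability vector. Moreover:
\begin{enumerate}
\item[(a)] $\sigma\mapsto U(\sigma^2,x)$ is convex on $[0,\infty)$, and $0\leq(U-\phi)/(2\tau)\leq U_\tau\leq c_n/(2\sqrt\tau)$.
\item[(b)] For each $\tau>0$ and $z\in\R^n$, $0\leq D_z^2U\leq2(\osc z)^2U_\tau$ almost everywhere on every line in the direction $z$.
\item[(c)] If $\osc x\leq R$, then $\sqrt\tau\,U_\tau(\tau,x)$ is nondecreasing in $\tau$, and $\sqrt\tau\,e^{R^2/(2\tau)}U_\tau(\tau,x)$ is nonincreasing.
\item[(d)] Let $R\geq0$. Obtain $x'\in\R^{n'}$ from $x$ by deleting coordinates that are at most $\phi(x)-R$, keeping a largest one. Then
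\[
 0\leq U(\tau,x)-U^{(n')}(\tau,x')\leq n\sqrt\tau\,e^{-R^2/(2\tau)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\sigma U(1,x/\sigma)$ is the perspective of a convex function, so it is convex in $\sigma$. It lies between $\phi(x)$ and $U(\sigma^2,\phi(x)\one)=\phi(x)+c_n\sigma$. Its slope therefore lies between $(U-\phi)/\sigma$ and $c_n$, which is (a).

Passing to the limit in $A_\v V^m\leq V^{m+1}$ gives $D_\v^2U\leq2U_\tau$ in distributions. Taking $\v=e_i$ and using convexity and (a), we get $U(\tau)\in C^{1,1}$. By scaling, $U$ is then $C^1$ with $U_\tau=(U-x\cdot\nabla U)/(2\tau)$. Since $U(\tau)\in\F$, its gradient is a probability vector.

For (b), fix $\tau$ and mollify in $x$. The Hessian of the mollified function is nonnegative and annihilates $\one$, and its quadratic form is maximal on $[0,1]^n$ at a vertex. So (b) holds for the mollifications of $U$ and $U_\tau$, and it passes to the limit on every line.

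For (c), let $\chi(s)=U(1,sx)$ and $q(s)=\chi(s)-s\chi'(s)=2U_\tau(1,sx)$. Then $q'=-s\chi''$, so $-sR^2q\leq q'\leq0$ for $s>0$ by (b). The claims follow from $2\sqrt\tau\,U_\tau(\tau,x)=q(\tau^{-1/2})$.

For (d), suppose that $x_1=\phi(x)$ is kept. With the deleted coordinates frozen, $U$ is a supersolution in the others, which gives the first inequality. The function $U^{(n')}(\tau,x')+\sum_i\psi(\tau,x_1-x_i)$, summed over the deleted $i$, is a supersolution on $\R^n$ with initial values at least $\phi$. Since $\psi(\tau,R)\leq\sqrt\tau e^{-R^2/(2\tau)}$, the second inequality follows.
\end{proof}

\subsection{The player's potential}

Put $\mu=\sqrt{2\lambda}$. By the product formula for $\sinh$, there is a random variable $\zeta\geq0$, a sum of independent exponential variables with means $2/(\pi^2j^2)$, such that
\[
 \E e^{-\lambda\zeta}=\frac\mu{\sinh\mu},\qquad \E\zeta=\frac13,\qquad\operatorname{Var}\zeta=\frac2{45}.
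\]
The partial fraction expansion of $\coth$ gives $\mu\coth\mu=1+\lambda\widehat\beta(\lambda)$, where a hat denotes the Laplace transform in time and
\[
 \beta(r)=2\sum_{j\geq1}e^{-\pi^2j^2r/2},\qquad
 \int_0^\infty\beta\,dr=\frac23,\qquad\int_0^\infty r\beta\,dr=\frac4{45}.
\]
The potential is the time average
\[
 W^\tau(x)=\E\,U\bigl((\tau-\zeta)_+,x\bigr).
\]
It belongs to $\F$ and satisfies $\phi\leq W^\tau\leq U(\tau)$.

\begin{proposition}\label{prop:upper}
For $\tau\geq5$, $x\in\Z^n$ and $\v\in\{0,1\}^n$,
\begin{equation}\label{eq:step}
 W^\tau(x+\v)-\v\cdot\nabla U(\tau,x)\leq W^{\tau+1+1/\tau}(x).
\end{equation}
Consequently, for $r\geq4$ and $m\geq0$,
\begin{equation}\label{eq:upper}
 \Sop^mU(r)\leq U\bigl(r+m+1+\log(1+m/r)\bigr)\qquad\text{on }\Z^n .
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for all $\tau>0$,
\begin{equation}\label{eq:dtn}
 W^\tau(x+\v)-\v\cdot\nabla U(\tau,x)\leq U(\tau,x)+\int_0^\tau\beta(r)\,U_\tau(\tau-r,x)\,dr .
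\end{equation}
Because $x\in\Z^n$, the function $\phi$ is affine on the segment from $x$ to $x+\v$. Let $f(\tau,s)=(U-\phi)(\tau,x+s\v)$ for $0\leq s\leq1$. Then $f(0,s)=0$, and $d:=f_\tau-\frac12f_{ss}$ satisfies $0\leq d\leq C\tau^{-1/2}$ by Lemma~\ref{lem:basic}. Thus $\mu^2\widehat f-\widehat f_{ss}=2\widehat d$. Multiply by $\sinh(\mu(1-s))/\sinh\mu$ and integrate by parts to obtain
\[
 \mu\coth\mu\,\widehat f(\lambda,0)+\widehat f_s(\lambda,0)-\frac\mu{\sinh\mu}\widehat f(\lambda,1)
 =2\int_0^1\frac{\sinh(\mu(1-s))}{\sinh\mu}\,\widehat d(\lambda,s)\,ds .
\]
The left side is the transform of the difference of the two sides of \eqref{eq:dtn}, since the terms containing $\phi$ cancel. The weight on the right is the transform of a nonnegative measure, the law of the time at which Brownian motion started at $s$ leaves $(0,1)$ through $0$. So the right side is the transform of a nonnegative function. Uniqueness of the transform and continuity in $\tau$ prove \eqref{eq:dtn}.

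We next compare the right side of \eqref{eq:dtn} with $W^{\tau+1+1/\tau}(x)$. We use
\begin{equation}\label{eq:sqrt}
 \sqrt{(1-u)_+}\geq1-\tfrac12u-\tfrac12u^2\qquad(u\in\R).
\end{equation}
The right side is $(1-u)(1+u/2)$, so only $-2<u<1$ needs checking, and there $(1-u)(1+u/2)^2=1-u^2(3+u)/4\leq1$. Write $U$ and $U_\tau$ for the values at $(\tau,x)$. By Lemma~\ref{lem:basic}(c), an integration by parts and \eqref{eq:sqrt},
\begin{align*}
 \int_0^\tau\beta(r)U_\tau(\tau-r,x)\,dr
 &\leq U_\tau\int_0^\tau\frac{\beta(r)\,dr}{\sqrt{1-r/\tau}}
 =2\tau U_\tau\int_0^\infty\Bigl(1-\sqrt{(1-r/\tau)_+}\Bigr)|\beta'(r)|\,dr\\
 &\leq U_\tau\int_0^\infty\Bigl(r+\frac{r^2}\tau\Bigr)|\beta'(r)|\,dr
 =U_\tau\Bigl(\frac23+\frac8{45\tau}\Bigr).
\end{align*}
On the other hand, the tangent line in the variable $\sqrt\tau$ and \eqref{eq:sqrt} give $U((\tau+h)_+,x)\geq U+U_\tau(h-h^2/\tau)$ for every real $h$. With $h=a-\zeta$ this yields
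\begin{equation}\label{eq:tangent}
 W^{\tau+a}(x)\geq U+U_\tau\Bigl(a-\frac13-\frac{(a-\frac13)^2+\frac2{45}}\tau\Bigr).
\end{equation}
For $a=1+1/\tau$, the last bracket is at least $\frac23+\frac8{45\tau}$ precisely when $(\frac23+\frac1\tau)^2\leq\frac79$. This holds for $\tau\geq5$, and \eqref{eq:step} follows.

For $a=1$, \eqref{eq:tangent} gives $U(r)\leq W^{r+1}$ when $r\geq1$. By \eqref{eq:step}, $\Sop W^\tau\leq W^{\tau+1+1/\tau}$ on $\Z^n$. Iterate this $m$ times from $\tau=r+1$. The final index is at most $r+1+m+\sum_{j=1}^m(r+j)^{-1}$, which gives \eqref{eq:upper}.
\end{proof}

\subsection{A random number of rounds}

Let $T$ be the exit time of $B$ from $(-1,1)$. Then $\E T=1$, $\E e^T<\infty$ because $1<\pi^2/8$, and $B_T$ is a fair sign independent of $T$. For independent copies $T_i$ of $T$ put
\[
 N(t)=\#\{j\geq0:T_1+\cdots+T_j\leq t\},
\]
so that $N(t)=0$ for $t<0$. Bernstein's inequality gives $\P(|N(t)-t|\geq u)\leq Ce^{-c\min(u,u^2/t)}$ for $t\geq1$. Together with the renewal theorem, this shows that for large $t$
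\begin{equation}\label{eq:renewal}
 |\E N(t)-t|\leq C,\qquad\E\,e^{2|N(t)-t|/\sqrt t}\leq C .
\end{equation}

\begin{lemma}\label{lem:random}
Let $K=2^n$. For $r\geq0$, $t\geq s\geq0$ and $x\in\R^n$,
\[
 U(r+t-s,x)\leq\E\bigl[\Sop^{N(t)+K}U(r)(x)\bigr]+Ce^{-s}.
\]
\end{lemma}

\begin{proof}
Put $f=U(r)$, $f_m=\Sop^mf$ and $F(t,x)=\E f_{N(t)}(x)$ for $t\in\R$. By \eqref{eq:A}, $F$ is nondecreasing in $t$ and $f\leq F\leq f+\E N(t)$. For $t\geq0$ we have $N(t)=1+N'(t-T_1)$, where $N'$ is an independent copy of $N$, and $f_{m+1}\geq A_\v f_m$. For $t<0$ we have $F=f$. Hence, for every $\v$,
\begin{equation}\label{eq:F}
 F(t,x)-\E\,A_\v F(t-T,x)\geq-\one_{\{t<0\}} .
\end{equation}

Let $(\Theta_\v,\theta_\v)$, $\v\in\{0,1\}^n$, be independent pairs, each distributed according to the occupation measure of $(u,B_u)$ for $0\leq u<T$. This measure has mass $\E T=1$. We have $|\theta_\v|\leq1$, $\E\theta_\v=0$ and $\E e^{\Theta_\v}=\E e^T-1$. Define the commuting convolution operators
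\[
 G_\v h(t,x)=\E\,h(t-\Theta_\v,x+\theta_\v\v)=\E\int_0^Th(t-u,x+B_u\v)\,du .
\]
Dynkin's formula gives, in distributions,
\[
 \bigl(\partial_t-\tfrac12D_\v^2\bigr)G_\v h=h-\E\,A_\v h(\cdot-T,\cdot).
\]
The function $\widetilde F=\bigl(\prod_\v G_\v\bigr)F$ is continuous, and it contains the factor $G_\v$ for every $\v$. Applying the other factors to \eqref{eq:F}, we obtain for every $\v$
\[
 \bigl(\partial_t-\tfrac12D_\v^2\bigr)\widetilde F\geq-\P\Bigl(\sum_{\v'}\Theta_{\v'}>t\Bigr)\geq-Ce^{-t}.
\]
Jensen's inequality gives $\widetilde F\geq f$. So $\widetilde F(t,x)+C(e^{-s}-e^{-t})$ is a supersolution for $t>s$ that dominates $U(r)$ at $t=s$. By comparison, $U(r+t-s)\leq\widetilde F(t,\cdot)+Ce^{-s}$.

Finally, $F$ is nondecreasing in $t$ and convex in $x$, and each $\theta_\v$ is dominated by a fair sign in the convex order. Therefore $\widetilde F(t,\cdot)\leq\bigl(\prod_\v A_\v\bigr)F(t,\cdot)\leq\E f_{N(t)+K}$ by \eqref{eq:A}.
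\end{proof}

\subsection{Return to a fixed horizon}

Proposition~\ref{prop:upper} and Lemma~\ref{lem:random} together show that the upper bound is nearly attained for some number of rounds close to any given one. The next lemma corrects the discrepancy by moving the horizon of the terminal data. Throughout this subsection $M$ is large and $\ell=\log M$.

\begin{lemma}\label{lem:block}
There are constants $A$ and $C_0$, depending only on $n$, with the following property. If $A\ell^2\leq\tau\leq2M$ and $x\in\Z^n$, then some integer $m$ with $|m-\tau/2|\leq\tau/8$ satisfies
\[
 \Sop^mU(\tau-m)(x)\geq U(\tau-C_0\ell,x)-C_0M^{-3}.
\]
\end{lemma}

\begin{proof}
We take $A\geq31^2$ and enlarge it at the end. No other constant depends on $A$.

We first expand $u(r)=U(r,x)$ around $r=\tau$. Let $R^2=15\tau\ell$, delete the coordinates of $x$ below $\phi(x)-R$, and put $\bar u(r)=U^{(n')}(r,x')$ and $q=\bar u'(\tau)\geq0$. By Lemma~\ref{lem:basic}(d),
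\begin{equation}\label{eq:cut}
 0\leq u(r)-\bar u(r)\leq M^{-3}\qquad(r\leq3\tau/2).
\end{equation}
For $h>\tau/2$ we have $h/\sqrt\tau\geq15\ell$, and the same lemma bounds this difference at $r=\tau+h$ by $n\sqrt{3h}\leq M^{-3}e^{2h/\sqrt\tau}$. By Lemma~\ref{lem:basic}(c), for $h\geq-\tau/2$,
\begin{equation}\label{eq:harnack}
 \bar u'(\tau+h)=qe^{\vartheta}\quad\text{with}\quad|\vartheta|\leq\frac{31\ell|h|}\tau\leq\frac{|h|}{\sqrt\tau}.
\end{equation}
Integrating, and putting $\varepsilon=q\ell+M^{-3}$, we get
\begin{equation}\label{eq:expand}
 |u(\tau+h)-u(\tau)-qh|\leq C\varepsilon\,e^{2|h|/\sqrt\tau}\qquad(h\geq-\tau/2).
\end{equation}

Now let $\Psi(m,r)=\Sop^mU(r)(x)$. By \eqref{eq:upper}, the deficit
\[
 \delta(m)=u\bigl(\tau/2+m+1+2m/\tau\bigr)-\Psi(m,\tau/2)
\]
is nonnegative. Put $N=N(\tau/2)+K$ and $Y=N-\tau/2+1+2N/\tau$. By \eqref{eq:renewal}, $|\E Y|\leq C$ and $\E e^{2|Y|/\sqrt\tau}\leq C$. Lemma~\ref{lem:random} with $r=t=\tau/2$ and $s=4\ell$, followed by \eqref{eq:expand}, gives
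\[
 \E\,\delta(N)\leq\E\,u(\tau+Y)-u(\tau-4\ell)+CM^{-4}\leq C\varepsilon .
\]
With probability at least $\frac12$ we have $|N-\tau/2|\leq C\sqrt\tau$. Since $\delta\geq0$, there is an integer $m=\tau/2+h$ with $|h|\leq C\sqrt\tau\leq\tau/8$ and $\delta(m)\leq C\varepsilon$. For this $m$, \eqref{eq:expand} gives
\[
 \Psi(m,\tau/2)\geq u(\tau)+qh-C\varepsilon .
\]

The horizon we need is $r_1=\tau-m=\tau/2-h$. Define $r_2$ by $\sqrt{r_1}+\sqrt{r_2}=2\sqrt{\tau/2}$, so that $r_2=\tau/2+h+O(1)$. By \eqref{eq:upper} and \eqref{eq:expand},
\[
 \Psi(m,r_2)\leq u(\tau+2h+C)\leq u(\tau)+2qh+C\varepsilon .
\]
The function $\Psi(m,r)$ is convex in $\sqrt r$, because $U(r)$ is and $\Sop$ is monotone and convex. Hence
\[
 \Psi(m,r_1)\geq2\Psi(m,\tau/2)-\Psi(m,r_2)\geq u(\tau)-C_1\varepsilon
\]
for some $C_1\geq1$. Put $C_0=3C_1$ and take $A\geq C_0^2$, so that $C_0\ell\leq\sqrt\tau$. Then \eqref{eq:cut} and \eqref{eq:harnack} give $u(\tau-C_0\ell)\leq u(\tau)-C_1q\ell+M^{-3}$, and the lemma follows.
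\end{proof}

\begin{proposition}\label{prop:lower}
For large $M$, $V^M\geq U(M-C\ell^2)-M^{-2}$ on $\Z^n$.
\end{proposition}

\begin{proof}
Put $b=C_0\ell$. We prove by induction on $k\geq0$ that
\begin{equation}\label{eq:induction}
 V^j\geq U(\tau)-(k+1)C_0M^{-3}\qquad\text{on }\Z^n
\end{equation}
whenever $0\leq\tau\leq\min\{M,(4/3)^kA\ell^2\}$ and $j\geq\tau+5A\ell^2+kb$.

Suppose first that $\tau\leq A\ell^2$, and let $t=2A\ell^2$, so that $j\geq2t+K$. Lemma~\ref{lem:random} with $r=0$ and $s=t/2$, together with \eqref{eq:A} and \eqref{eq:renewal}, gives
\[
 U(\tau)\leq U(t/2)\leq V^j+\E(N(t)-2t)_++Ce^{-t/2}\leq V^j+M^{-3}.
\]
This settles $k=0$, and also the range $\tau\leq A\ell^2$ for every $k$.

For the step from $k$ to $k+1$, let $\tau>A\ell^2$ and $x\in\Z^n$. Take $m$ from Lemma~\ref{lem:block} applied at $\tau+b$, and put $\tau'=\tau+b-m$. Then $\tau'\leq\frac58(\tau+b)\leq\frac34\tau$ and $j-m\geq\tau'+5A\ell^2+kb$. The induction hypothesis yields
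\[
 V^j(x)=\Sop^mV^{j-m}(x)\geq\Sop^mU(\tau')(x)-(k+1)C_0M^{-3}\geq U(\tau,x)-(k+2)C_0M^{-3}.
\]
This proves \eqref{eq:induction}. Now take $k=\lceil4\ell\rceil$, for which $(4/3)^k\geq M$, and take $j=M$ and $\tau=M-5A\ell^2-kb$.
\end{proof}

\section{Verification for five experts}\label{sec:five}

In Sections~\ref{sec:smooth} and~\ref{sec:rank} we take $n=5$. By \cite[Theorems~2.1 and~4.3]{CD}, $U$ and all its time derivatives have two jointly continuous spatial derivatives on $(0,\infty)\times\R^5$, and
\begin{equation}\label{eq:opt}
 D^2_{(1,0,1,0,0)}U=2U_\tau\qquad\text{on }\{x_1\geq\cdots\geq x_5\}.
\end{equation}
We first prove the derivative bounds \eqref{eq:smooth}. We then use them to estimate the regret forced by the rank adversary.

\subsection{Smoothness up to the collision set}\label{sec:smooth}

We recall the representation of $U$ from \cite[Sections~3.3--3.5 and the proof of Theorem~4.3]{CD}. Regions I and II each carry linear coordinates $z_1\geq z_2\geq|z_3|$ and $z_4\geq0$, in which $z_3$ has a fixed sign and $\sqrt2\,g=z_2+z_3$. There we put $L=z_1$. Region III carries linear coordinates $0\leq a_1\leq a_2\leq a_3\leq a_4$ with $\sqrt2\,g=a_1+a_2+a_3$, and there we put $L=a_4$. In all regions $g\leq3L$. The collision set, where the four leading experts are tied, is $\{L=0\}$.

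Let $\gamma$ consist of the rays $\arg\lambda=\pm3\pi/5$, $|\lambda|\geq1$, joined by the arc of the unit circle through $1$ and oriented upward. With $s=\sqrt\lambda$,
\begin{equation}\label{eq:contour}
 U(\tau,x)=x_1+\frac1{2\sqrt2\,\pi i}\int_\gamma e^{\lambda\tau}\Bigl[s^{-3}H(sx)+\int_L^\infty J(t,x,s)\,dt\Bigr]d\lambda .
\end{equation}
Here $J=0$ in Region III, and in Regions I and II
\[
 J(t,x,s)=\frac{\varrho(st)}{s^2\sinh^2(st)}\,e^{-2z_4s\coth(st)}\prod_{i=1}^3\sinh\bigl(s(t-|z_i|)\bigr).
\]
The function $\varrho$ is the density called $p$ in \cite{CD}. The function $H$ is the four-expert background in Regions I and II and the whole stationary formula in Region III, and $H(sx)$ means that its coordinates are multiplied by $s$. With $\Sigma=\{|\arg w|\leq\pi/3\}\cup\{0\}$, we need the following properties.
\begin{enumerate}
\item[(P1)] $\varrho$ is odd, and holomorphic for $|w|<\pi/2$ and for $\Re w>0$. It and its derivatives are $O(e^{-2\Re w})$ in $\Sigma$~\cite[Lemma~3.14]{CD}.
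\item[(P2)] $\Re(w\coth w)\geq c(1+|w|)$ in $\Sigma$~\cite[Lemma~4.4]{CD}.
\item[(P3)] $H=H_0+P\log\coth(L/2)$. Both $P$ and $H_0$ are polynomials in the hyperbolic sines and cosines of $z_1,z_2,z_3$, respectively of $a_1,\dots,a_4$. The coefficients of $P$ are constants, and $P$ is an odd function that vanishes to third order at the origin. The coefficients of $H_0$ are functions of $L$, holomorphic near $\Sigma$, with derivatives of every order bounded on $\Sigma$.
\item[(P4)] For $L>0$, $H$ is a sum over $m\geq0$ of at most eight terms $(\kappa+\kappa'L)e^{-X}$. The constants $\kappa,\kappa'$ and the coefficients of the linear form $X$ grow polynomially in $m$, and $\kappa'=0$ for $m\leq2$. Every term that occurs has $X\geq\max\{g/3,(m-1)L\}$.
\end{enumerate}
In (P3), $P=\frac12\sinh z_1\sinh z_2\sinh z_3$ in Regions I and II. In Region III, $P=\frac37(\sigma_2\sinh L+\sigma_3\cosh L)$, where $\sigma_j$ is the sum of the products of $j$ hyperbolic sines and $3-j$ hyperbolic cosines of $a_1,a_2,a_3$. The coefficients of $H_0$ are built from $\arctan e^{-L}$ and from the trace $e(L)$ of \cite{CD} and its derivatives. Property (P4) is read off from \cite[Lemmas~3.8 and~3.12, Proposition~3.13]{CD}. There $X\geq(m-1)L$ for $m\geq2$, and an exponent occurring with $m\leq1$ is equal to $\sqrt2\,g$, or is equal to $2z_1-z_2+z_3\geq\sqrt2\,g$, or is at least $L$.

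The third derivatives of the logarithmic term in (P3) are unbounded as $L\downarrow0$. The proof below shows that this singularity disappears in \eqref{eq:contour}, because it is an integral of functions that are holomorphic in $\lambda$ on large discs.

\begin{proposition}\label{prop:smooth}
The bounds \eqref{eq:smooth} hold in the interior of each region.
\end{proposition}

\begin{proof}
By scaling it suffices to treat $\tau=1$. On $\gamma$ we have $|s|\geq1$, $\Re s\geq|s|/2$ and $|e^{\lambda}|\leq Ce^{-c|s|^2}$. Time derivatives multiply the integrand by powers of $\lambda$. So any factor bounded by $Ce^{C|s|}$ can be integrated. In this proof the constants $C$ may depend on the order of the derivative.

Let $t\geq\max(L,1)$ and $\lambda\in\gamma$. By (P1), $\varrho(st)/\sinh^2(st)=O(e^{-4t\Re s})$, and each of the three hyperbolic sines in $J$ has modulus at most $e^{t\Re s}$. By (P2), the exponential has modulus at most $e^{-cz_4}$, which absorbs the powers of $z_4$ produced by differentiation. Hence
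\begin{equation}\label{eq:J}
 \text{every $(t,x)$-derivative of $J$ is }O\bigl(|s|^Ce^{-t/2}\bigr).
\end{equation}

Suppose that $L\geq1$. By \eqref{eq:J}, the $x$-derivatives of $\int_L^\infty J\,dt$ are $O(|s|^Ce^{-L/2})$. By (P4), $|e^{-sX}|\leq e^{-g/12}e^{-(m-1)_+L/4}$, so those of $H(sx)$ are $O(|s|^Ce^{-g/12})$. Since $g\leq3L$, this proves \eqref{eq:smooth} for $L\geq1$.

Suppose that $L<1$. Then $g<3$, so we only need to show that all derivatives are bounded. We have
\[
 \log\coth(sL/2)=\log\coth(s/2)+\int_L^1\frac{s\,dt}{\sinh(st)} .
\]
The bracket in \eqref{eq:contour} is therefore the sum of
\[
 s^{-3}\bigl[H_0(sx)+P(sx)\log\coth(s/2)\bigr]+\int_1^\infty J\,dt
\]
and of $\int_L^1\widetilde J\,dt$, where
\[
 \widetilde J(t,x,s)=J(t,x,s)+\frac{P(sx)}{s^2\sinh(st)} .
\]
All $x$-derivatives of the first expression are $O(e^{C|s|})$, by (P3) and \eqref{eq:J}. The second contributes a constant multiple of $\int_L^1\Gamma(\tau,t,x)\,dt$, with $\Gamma=\int_\gamma e^{\lambda\tau}\widetilde J\,d\lambda$.

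Fix $t\in[L,1]$. By (P1) and (P3), $\widetilde J$ is even in $s$ and holomorphic for $|s|<\pi/(2t)$, including at $s=0$. So $\widetilde J$ and its $(t,x)$-derivatives are holomorphic functions of $\lambda$ near the disc $|\lambda|\leq t^{-2}$. After differentiating $\Gamma$ under the integral sign, we may therefore replace the part of $\gamma$ inside this disc by the arc of $|\lambda|=t^{-2}$ that crosses the negative axis.

On the new contour $\Re\lambda\leq-c|\lambda|$ and $|s|\geq1$. The point $w=st$ lies on the unit circle, or in $\Sigma$ with $|w|\geq1$. On this set $\varrho$, $\coth$, $1/\sinh$ and their derivatives are bounded. Moreover $\Re(w\coth w)\geq c$ there, by (P2) and because $|w\coth w-1|\leq1-\cot1<1$ for $|w|=1$. As $t\leq1$, the exponential in $J$ again has modulus at most $e^{-cz_4}$. Thus every $(t,x)$-derivative of $\widetilde J$ is $O(e^{C|s|})$ on the new contour, uniformly in $t$ and $x$. It follows that all derivatives of $\Gamma$ at $\tau=1$ are bounded uniformly for $L\leq t\leq1$. The derivatives of $\int_L^1\Gamma\,dt$ are integrals and endpoint values of these, so they are bounded too.
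\end{proof}

Each region is convex, so the derivatives extend continuously to its boundary. Any segment in $\R^5$ splits into finitely many pieces, each contained in a permuted copy of a region. Since $\nabla^2\partial_\tau^jU$ is continuous, it is therefore Lipschitz in $x$, with local constant at most $C_j\tau^{-1-j}e^{-cg/\sqrt\tau}$.

\subsection{The rank adversary}\label{sec:rank}

Let $X_0=x\in\Z^5$ and $X_{t+1}=X_t\pm\v(X_t)$, with independent fair signs. Under the rank adversary every expert gains $\frac12$ per round in conditional expectation, and the differences of the regrets evolve like those of $X_t$. So every player has expected regret $\E\phi(X_M)$.

\begin{proposition}\label{prop:rank}
For $M\geq2$, $\E\phi(X_M)\geq U(M,x)-CM^{-1/2}\log M$.
\end{proposition}

\begin{proof}
Put $\omega_r(y)=e^{-cg(y)/\sqrt r}$, where $c>0$ is half the constant in \eqref{eq:smooth} and is fixed throughout the proof. Let $\T$ be the set of $y\in\Z^5$ at which two experts are tied but have different entries in $\v(y)$.

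We first estimate one round. Let $j\in\{0,1\}$, $\Phi=\partial_\tau^jU$, $r\geq1$, $y\in\Z^5$ and $\v=\v(y)$. We claim that
\begin{equation}\label{eq:round}
 |A_\v\Phi(r,y)-\Phi(r+1,y)|\leq Cr^{-j}\omega_r(y)\bigl(r^{-3/2}+r^{-1}\one_\T(y)\bigr).
\end{equation}
By \eqref{eq:smooth}, $\Phi(r+1,y)-\Phi(r,y)=\Phi_\tau(r,y)+O(r^{-3/2-j}\omega_r(y))$. Also
\[
 A_\v\Phi(r,y)-\Phi(r,y)=\frac12\int_{-1}^1(1-|s|)\,D_\v^2\Phi(r,y+s\v)\,ds .
\]
If $y\notin\T$, the ranking of $y$ remains valid along the whole segment, because nonzero gaps are at least $1$. Then $D_\v^2\Phi=2\Phi_\tau$ on the segment by \eqref{eq:opt}. The weight $1-|s|$ is even, so the right side is $\Phi_\tau(r,y)+O(r^{-3/2-j}\omega_r(y))$, by the bound on $\nabla^2\Phi_\tau$. If $y\in\T$, we use \eqref{eq:opt} at $s=0$ only, and the Lipschitz bound on $\nabla^2\Phi$ gives the error $O(r^{-1-j}\omega_r(y))$. This proves \eqref{eq:round}.

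We next sum these errors in terms of
\[
 Q=\sup\Bigl\{\sqrt{(t+r)/r}\;\E\,\omega_r(X_t):\ r\geq1,\ 0\leq t\leq M\Bigr\},
\]
which is finite. Let $t\leq M$. By telescoping, $|\E\Phi(r,X_t)-\Phi(r+t,x)|$ is at most the sum over $0\leq i<t$ of the expected right side of \eqref{eq:round} at $(r+i,X_{t-1-i})$. Group the indices into blocks $\rho\leq r+i<2\rho$, where $\rho=r,2r,4r,\dots$. A nonempty block covers at most $\rho+1$ consecutive rounds, and its first round $t_\rho$ satisfies $t_\rho+2\rho\geq(t+r)/2$.

Condition on the past at time $t_\rho$. The difference of any two coordinates of $X$ is a martingale with increments in $\{0,\pm1\}$. The maximal Azuma inequality therefore bounds the $L^2$ norm of the maximum of $\omega_{2\rho}(X)$ over the block by $C\omega_{2\rho}(X_{t_\rho})$. The absolute value of such a difference has drift $1$ when the two experts are tied and have different entries in $\v(X)$, and drift $0$ otherwise. Hence the number of visits to $\T$ during the block has $L^2$ norm at most $C\sqrt\rho$. By the Cauchy--Schwarz inequality, the block contributes at most
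\[
 C\rho^{-1/2-j}\,\E\,\omega_{2\rho}(X_{t_\rho})\leq CQ\rho^{-j}(t+r)^{-1/2}.
\]
Summing over the blocks, we obtain
\begin{align}
 |\E\,U(r,X_t)-U(r+t,x)|&\leq CQ\,(t+r)^{-1/2}\log(2+t),\label{eq:sum0}\\
 |\E\,U_\tau(r,X_t)-U_\tau(r+t,x)|&\leq CQ\,r^{-1}(t+r)^{-1/2}.\label{eq:sum1}
\end{align}

The factor $r^{-1}$ in \eqref{eq:sum1} lets us bound $Q$. The two-expert solution is $U^{(2)}=\phi+\psi(\tau,g)$. By Lemma~\ref{lem:basic}(a) and~(d), $U_\tau(r,y)\geq\psi(r,g(y))/(2r)$, which is at least $\psi(1,1)/(2\sqrt r)$ when $g(y)\leq\sqrt r$. Since $U_\tau(r+t,x)\leq C(t+r)^{-1/2}$, \eqref{eq:sum1} gives
\[
 \P\bigl(g(X_t)\leq\sqrt r\bigr)\leq C(1+Q/r)\sqrt{r/(t+r)}\qquad(r\geq1).
\]
For any $r_0\geq1$ we have
\[
 \omega_r\leq\one_{\{g\leq\sqrt{r_0r}\}}+\sum_{l\geq1}e^{-c2^{l-1}}\one_{\{g\leq2^l\sqrt{r_0r}\}} .
\]
Applying the previous bound with $4^lr_0r$ in place of $r$ yields $Q\leq C\sqrt{r_0}+CQ/\sqrt{r_0}$, with $C$ independent of $r_0$. Choosing $r_0$ large shows that $Q$ is bounded by an absolute constant.

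Finally, $U(1)-\phi\leq C\omega_1$ by \eqref{eq:smooth}. With \eqref{eq:sum0} this gives
\[
 \E\phi(X_M)\geq\E\,U(1,X_M)-CM^{-1/2}\geq U(M+1,x)-CM^{-1/2}\log M ,
\]
and $U(M+1,x)\geq U(M,x)$.
\end{proof}

\subsection{Proofs of the main theorems}

Both proofs pass from $\Z^n$ to $\R^n$ by convexity. Suppose that $|V^M-U(M)|\leq\eta$ on $\Z^n$, and let $x\in\R^n$. Round the coordinates of $x$ at random to neighboring integers, obtaining $Z\in\Z^n$ with $\E Z=x$. By Lemma~\ref{lem:basic}, $\|\nabla^2U(M)\|\leq CM^{-1/2}$, so
\[
 V^M(x)\leq\E V^M(Z)\leq\E\,U(M,Z)+\eta\leq U(M,x)+\eta+CM^{-1/2}.
\]
Now let $z$ be a lattice point nearest to $x$. Apply this bound at $2z-x$ and use $V^M(x)\geq2V^M(z)-V^M(2z-x)$. We obtain
\begin{equation}\label{eq:extend}
 \sup_{\R^n}|V^M-U(M)|\leq3\eta+CM^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The state of the game stays in $\Z^n$. Suppose that $j$ rounds follow the current one, the state is $x$, and the adversary plays $\v$. Under the gradient player, the expected value of $W^{\tau_j}$ at the next state is $W^{\tau_j}(x+\v)-\v\cdot\nabla U(\tau_j,x)$, which is at most $W^{\tau_{j+1}}(x)$ by \eqref{eq:step}. Since $W^{\tau_0}\geq\phi$, the expected regret is at most $W^{\tau_M}\leq U(\tau_M)$, evaluated at the initial state. By \eqref{eq:clock}, $\tau_M\leq M+5+\log(1+M/4)$, which proves (i). Statement (ii) is Proposition~\ref{prop:lower}.

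The upper bound in (iii) follows from (i), (ii), $0\leq U_\tau\leq c_n/(2\sqrt\tau)$ and \eqref{eq:extend}. For the lower bound take $x=(0,0,-R,\dots,-R)$ and let $R\to\infty$. By Lemma~\ref{lem:basic}(d), $U(M,x)\to\sqrt{M/(2\pi)}$. Once $R>M$, the value $V^M(x)$ is Cover's two-expert value $\frac12\E|S_M|$, where $S_M$ is a simple random walk~\cite{Cover}. By Stirling's formula,
\[
 \tfrac12\E|S_M|=\sqrt{\frac M{2\pi}}\Bigl(1-\frac{(-1)^M}{4M}+O(M^{-2})\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Statement (ii) follows from Theorem~\ref{thm:all}(i), the bound on $U_\tau$, and Proposition~\ref{prop:rank}. It gives (iii) on $\Z^5$, and \eqref{eq:extend} gives (iii) on $\R^5$. The smoothness and the Lipschitz bound in (i) were proved in Section~\ref{sec:smooth}.

It remains to show that $U(\tau)$ is not $C^3$, and by scaling we may take $\tau=1$. The function $\chi_R(t)=U(1,(1,t,-t,-R,-R))$ is even in $t$. If $U(1)$ were $C^3$, then $\chi_R'''(0)=0$. By \eqref{eq:smooth} we would have $\chi_R(t)=\chi_R(0)+\frac12\chi_R''(0)t^2+O(t^4)$ uniformly in $R$, with $\chi_R''(0)$ bounded. The limit as $R\to\infty$ would then have no cubic term at $t=0$. By Lemma~\ref{lem:basic}(d) this limit is given by the three-expert solution, which on the ordered sector is~\cite{KKW}
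\[
 U^{(3)}(\tau,x)=x_1+\psi(\tau,x_1-x_2)+\tfrac13\psi(\tau,x_1+x_2-2x_3).
\]
For $0\leq t\leq1$ the limit is therefore $1+\psi(1,1-t)+\frac13\psi(1,1+3t)$. Its cubic Taylor coefficient is $\frac43\partial_y^3\psi(1,1)=-\frac43(2\pi e)^{-1/2}\neq0$, a contradiction.
\end{proof}

\end{document}
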